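\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\title{\textsf{A short proof of the thermal stability of\\ Nagaoka-Thouless ferromagnetism}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\BbbR}{\mathbb{R}}
\newcommand{\BbbN}{\mathbb{N}}
\newcommand{\BbbZ}{\mathbb{Z}}
\newcommand{\rr}{\mathrm{rad}}
\newcommand{\hh}{\mathrm{HH}}
\newcommand{\PG}{P_{\mathrm{G}}}
\newcommand{\St}{S_{\mathrm{tot}}^{(3)}}
\newcommand{\El}{\mathfrak{E}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{lemm}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Miyao showed that the Aizenman-Lieb bound on the magnetization of the $U=\infty$ Hubbard model with one hole survives coupling to phonons and to photons. We give a short proof that needs no stochastic processes, Euclidean fields or random loops. When the spins are quantized perpendicular to the magnetic field, the partition function becomes $\cosh^N(\beta b)$ times a polynomial in $\tanh(\beta b)$ with nonnegative coefficients. The bound follows by differentiation.
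\begin{flushleft}
{\bf Mathematics Subject Classification (2020).} 82B10, 82B20, 47D08
\end{flushleft}
\end{abstract}

\section{Introduction}

\subsection{Background}

A single hole moving among infinitely repelling electrons tends to align their spins. Nagaoka \cite{Nagaoka} and Thouless \cite{Thouless} discovered this effect in the ground state, and Tasaki \cite{Tasaki} reduced it to the Perron-Frobenius theorem. Aizenman and Lieb \cite{AL} found its counterpart at positive temperature: the magnetization is larger than that of free spins.

Miyao proved that both results persist when the electrons interact with lattice vibrations or with the quantized radiation field; see \cite{Miyao17} for ground states and \cite{Miyao20} for positive temperatures. The proof in \cite{Miyao20} constructs Feynman-Kac-It\^o formulas for the electrons, couples them to a Euclidean Bose field, and derives a random loop representation. The later extension of the Aizenman-Lieb theorem to the $\mathrm{SU}(n)$ Hubbard model \cite{MiyaoSUn} also rests on path measures and loops, while the recent stability results of Katsura and Miyao \cite{KM} concern ground states. Our aim is to obtain the main theorem of \cite{Miyao20} directly from the signs of matrix elements, as Tasaki did at zero temperature.

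We first fix the notation. Let $\Lambda=[-\ell/2,\ell/2)^d\cap\BbbZ^d$ with $\ell\ge2$ even. Write $x\sim y$ if $x,y\in\Lambda$ are nearest neighbors, that is, if $\|x-y\|_1=1$. Sums over $x\sim y$ run over ordered pairs. The electron operators $c_{x\sigma}$, $\sigma=\pm1$, obey the canonical anticommutation relations, and $\Omega$ is their vacuum. Put $n_{x\sigma}=c_{x\sigma}^*c_{x\sigma}$ and
\begin{align}
n_x=n_{x,+1}+n_{x,-1},\qquad S_x^{(3)}=\tfrac12(n_{x,+1}-n_{x,-1}),\qquad \St=\sum_{x\in\Lambda}S_x^{(3)}.
\end{align}
The number of electrons is always $N=|\Lambda|-1$. Let $\PG=\prod_x(1-n_{x,+1}n_{x,-1})$, and let $\El$ be the space of $N$-electron states in the range of $\PG$. On $\El$ we define
\begin{align}
h_{xy}=\PG\sum_{\sigma=\pm1}c_{x\sigma}^*c_{y\sigma}\PG,\qquad V_{\mathrm C}=\sum_{x\neq y}U_{xy}n_xn_y,
\end{align}
where $U_{xy}=U_{yx}\in\BbbR$. For $t>0$, the $U=\infty$ Hubbard Hamiltonian in the magnetic field $(0,0,2b)$ is
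\begin{align}
H_{\mathrm H,\infty}(b)=-t\sum_{x\sim y}h_{xy}+V_{\mathrm C}-2b\St.
\end{align}
The Aizenman-Lieb theorem says that, for $d\ge2$ and $\beta,b>0$, the thermal expectation of $\St$ in this model exceeds $\frac N2\tanh(\beta b)$. We do not use this theorem; it is recovered below by switching off the coupling.

\subsection{Models}

\subsubsection{The Holstein-Hubbard model}

Attach to each site $x$ a phonon mode $b_x$ of frequency $\omega>0$, and let $(g_{xy})$ be a real symmetric matrix. On the tensor product of $\El$ with the phonon Fock space we consider
\begin{align}
H_{\hh,\infty}(b)=H_{\mathrm H,\infty}(b)+\sum_{x,y\in\Lambda}g_{xy}n_x(b_y^*+b_y)+\omega\sum_{x\in\Lambda}b_x^*b_x.
\end{align}

\subsubsection{The Hubbard model coupled to the quantized radiation field}

Here $d\le3$ and $\Lambda\subset V=[-L/2,L/2]^3$. The photon modes $a(k,\lambda)$ are labeled by $k\in V^*=(\frac{2\pi}{L}\BbbZ)^3$ and $\lambda=1,2$. Their frequencies are $\omega(k)=|k|$ for $k\ne0$, and $\omega(0)=m_0>0$. With a cutoff $0<\kappa<\infty$, the vector potential is
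\begin{align}
A(r)=|V|^{-1/2}\sum_{|k|\le\kappa}\sum_{\lambda=1,2}\frac{\varepsilon(k,\lambda)}{\sqrt{2\omega(k)}}\Big(e^{ik\cdot r}a(k,\lambda)+e^{-ik\cdot r}a(k,\lambda)^*\Big).
\end{align}
As in \cite{Miyao20}, we take $\varepsilon(k,1)=(k_2,-k_1,0)/\sqrt{k_1^2+k_2^2}$ and $\varepsilon(k,2)=\frac{k}{|k|}\wedge\varepsilon(k,1)$, except that both vectors equal $(1,1,1)/\sqrt3$ when $k_1=k_2=0$. We use only that they are real and that $\varepsilon(-k,\lambda)=\pm\varepsilon(k,\lambda)$. For $x\sim y$, let $C_{xy}$ be a piecewise smooth curve from $x$ to $y$, with $C_{yx}$ its reversal. On the tensor product of $\El$ with the photon Fock space we consider
\begin{align}
H_{\rr,\infty}(b)={}&-t\sum_{x\sim y}h_{xy}\exp\bigg\{i\int_{C_{xy}}A(r)\cdot dr\bigg\}+V_{\mathrm C}-2b\St\nonumber\\
&+\sum_{k\in V^*}\sum_{\lambda=1,2}\omega(k)a(k,\lambda)^*a(k,\lambda).
\end{align}

\subsection{Results}

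For $\natural=\hh,\rr$, set
\begin{align}
Z_{\natural,\infty}(\beta;b)=\Tr\, e^{-\beta H_{\natural,\infty}(b)},\qquad
\la O\ra_{\natural,\infty}(\beta;b)=\frac{\Tr\big[Oe^{-\beta H_{\natural,\infty}(b)}\big]}{Z_{\natural,\infty}(\beta;b)}.
\end{align}
We prove \cite[Theorem 1.9]{Miyao20} in the following form.

\begin{Thm}\label{Main}
Let $N=|\Lambda|-1$. Let $d\in\BbbN$ if $\natural=\hh$, and $d\le3$ if $\natural=\rr$. Let $0<\beta<\infty$ and $b>0$. If $d\ge2$, then
\begin{align}
\big\la\St\big\ra_{\natural,\infty}(\beta;b)>\frac N2\tanh(\beta b).\label{MainInq}
\end{align}
If $d=1$, the two sides of \eqref{MainInq} are equal.
\end{Thm}

\begin{rem}
Our statement differs from the printed one in three places, each of them necessary.
\begin{itemize}
\item In \cite{Miyao20} the strict inequality is also asserted for $d=1$. Theorem \ref{Main} shows that it must be replaced by an equality there. The simplest instance is $\ell=2$, where there is only one electron.
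\item Neighbors are defined in \cite{Miyao20} by the maximum norm, but the parity argument in Section 2.6 of that paper requires the usual bipartite lattice, which we adopt. With diagonal bonds, \eqref{MainInq} can fail for $t>0$, and our proof establishes it for $t<0$; see Appendix \ref{App}.
\item The term $-2b\St$ is missing from the displayed radiation Hamiltonian in \cite{Miyao20}, although it is present throughout the proof there. We have included it.
\end{itemize}
\end{rem}

Several ingredients of the proof are borrowed. The sign convention for the one-hole basis is Tasaki's \cite{Tasaki}. The use of translations and oscillator semigroups as positivity preserving operators in these models is due to Miyao \cite{Miyao17}, and the real photon modes are those of the Feynman-Schr\"odinger representation in \cite[Section 4.1]{Miyao20}. Making an observable and the Gibbs operator positive in the same representation is the standard route to the first Griffiths inequality \cite{Ginibre,MiyaoG}.

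What we add is the observation that this can be done for $\St$ by quantizing the spins along the first axis, and that it yields exactly the paramagnetic bound. To our knowledge this argument has not been applied to the Aizenman-Lieb inequality before. It removes the loops, winding numbers and permutation cycles even in the absence of bosons. The only outside tools are textbook facts, stated where they are used: the Dyson series, two basic properties of trace ideals, and Mehler's formula.

\subsection{Organization}

Section \ref{SecRep} chooses a basis for the electrons and coordinates for the bosons. Theorem \ref{Main} is proved in Section \ref{SecPf}. Appendix \ref{App}, on which the proof does not depend, treats other graphs.

\section{A representation of the Hamiltonians}\label{SecRep}

\subsection{The electrons}

For $\nu=\pm1$, let $f_{x\nu}=(c_{x,+1}+\nu c_{x,-1})/\sqrt2$. These operators again obey the canonical anticommutation relations, and
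\begin{align}
\sum_{\sigma}c_{x\sigma}^*c_{y\sigma}=\sum_{\nu}f_{x\nu}^*f_{y\nu},\qquad 2S_x^{(3)}=\sum_\nu f_{x,-\nu}^*f_{x\nu}.\label{Rot}
\end{align}
Thus the hopping and the densities keep their form, while $2S^{(3)}_x$ becomes a spin flip.

A {\it configuration} is an element $\eta\in\{-1,0,+1\}^\Lambda$ that vanishes at exactly one site $x(\eta)$, called the hole. Fix an order on $\Lambda$. Given $\eta$ with hole $x$, replace its zero by a value $\nu=\pm1$, call the result $\bar\eta$, and set
\begin{align}
|\eta\ra=(-1)^{\|x\|_1}f_{x\nu}\Psi_{\bar\eta},\qquad \Psi_{\bar\eta}=\prod_{z\in\Lambda}f_{z\bar\eta_z}^*\,\Omega,\label{Basis}
\end{align}
with the product taken in the fixed order. The operator $f_{x\nu}$ deletes the factor at $x$ and produces a sign that depends only on $x$. Hence $|\eta\ra$ does not depend on $\nu$, and these vectors form an orthonormal basis of $\El$.

Let $\eta^{xy}$ denote $\eta$ with its values at $x$ and $y$ exchanged. If $x$ is the hole and $y\sim x$, we call the step from $\eta$ to $\eta^{xy}$ a {\it move}.

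\begin{lemm}\label{LemEl}
We have the following:
\begin{itemize}
\item[{\rm (i)}] Let $x\sim y$. Then $h_{xy}|\eta\ra=|\eta^{xy}\ra$ if $\eta_x=0$, and $h_{xy}|\eta\ra=0$ otherwise.
\item[{\rm (ii)}] $2S_z^{(3)}|\eta\ra$ vanishes if $\eta_z=0$. Otherwise it is the basis vector obtained by reversing $\eta_z$.
\end{itemize}
\end{lemm}

\begin{proof}
(i) If $x$ is occupied, a hop onto $x$ gives zero or is removed by $\PG$. Suppose that $x$ is the hole. Choose $\nu=\eta_y$ in \eqref{Basis} for both $\eta$ and $\eta^{xy}$, so that both are built from the same vector $\Psi$. Only the term $f_{x\nu}^*f_{y\nu}$ of the hopping contributes, and
\[
f_{x\nu}^*f_{y\nu}\,f_{x\nu}\Psi=-f_{y\nu}\,f_{x\nu}^*f_{x\nu}\Psi=-f_{y\nu}\Psi .
\]
The minus sign is absorbed by $(-1)^{\|y\|_1}=-(-1)^{\|x\|_1}$.

(ii) By \eqref{Rot}, $2S_z^{(3)}$ annihilates $\Omega$, commutes with the fermion operators at the other sites, and satisfies $[2S_z^{(3)},f_{z\nu}^*]=f_{z,-\nu}^*$.
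\end{proof}

\subsection{The Bose fields}

The photon modes with $|k|>\kappa$ are free. They contribute the finite factor $\prod_{|k|>\kappa}(1-e^{-\beta|k|})^{-2}$ to both the numerator and the denominator of $\la\St\ra_{\rr,\infty}$, so we discard them from now on. Each model then has a finite number $M$ of modes. On $L^2(\BbbR^M)$, let $q_j$ be the coordinates and $p_j=-i\partial/\partial q_j$.

\begin{lemm}\label{LemBose}
In both models the boson space can be identified with $L^2(\BbbR^M)$ in such a way that $H_{\natural,\infty}(0)=D-T$, with
\begin{align}
D=\sum_\eta|\eta\ra\la\eta|\otimes D_{x(\eta)},\qquad T=t\sum_{x\sim y}h_{xy}\otimes W_{xy}.
\end{align}
Here each $W_{xy}$ is a translation, and each $D_x$ is a shifted harmonic oscillator:
\begin{align}
D_x=\sum_{j=1}^M\frac{\omega_j}{2}\big(p_j^2+(q_j-u_{x,j})^2\big)+E_x,\qquad \omega_j>0,\quad u_{x,j},E_x\in\BbbR.
\end{align}
\end{lemm}

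\begin{proof}
When the hole is at $x$, we have $n_z=1-\delta_{zx}$, so $V_{\mathrm C}$ is a constant depending only on $x$.

For $\natural=\hh$, put $b_y=(q_y+ip_y)/\sqrt2$. With the hole at $x$, the electron-phonon coupling is a real linear function of $q$. Completing the square gives $D_x$, and $W_{xy}=1$.

For $\natural=\rr$, consider a pair $\{k,-k\}$ with $k\ne0$, fix $\lambda$, and write $\varepsilon(-k,\lambda)=\theta\varepsilon(k,\lambda)$ with $\theta=\pm1$. Pass to the standing waves
\[
a_{\rm c}=\frac{a(k,\lambda)+\theta a(-k,\lambda)}{\sqrt2},\qquad a_{\rm s}=i\,\frac{a(k,\lambda)-\theta a(-k,\lambda)}{\sqrt2}.
\]
This is a unitary mixing of two modes of equal frequency, and
\[
e^{ik\cdot r}a(k,\lambda)+\theta e^{-ik\cdot r}a(-k,\lambda)=\sqrt2\,\big(\cos(k\cdot r)\,a_{\rm c}+\sin(k\cdot r)\,a_{\rm s}\big).
\]
List all the standing waves and the two modes at $k=0$ as $a_1,\dots,a_M$. The field energy is then $\sum_j\omega_ja_j^*a_j$, and $A(r)=\sum_jv_j(r)(a_j+a_j^*)$ with smooth $\BbbR^3$-valued functions $v_j$. Now put $a_j=-i(q_j+ip_j)/\sqrt2$, so that $a_j+a_j^*=\sqrt2\,p_j$. We get $\int_{C_{xy}}A(r)\cdot dr=\alpha_{xy}\cdot p$ for some $\alpha_{xy}\in\BbbR^M$. Hence $W_{xy}=e^{i\alpha_{xy}\cdot p}$ is a translation, and $D_x$ has the stated form with $u_{x,j}=0$.
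\end{proof}

\section{Proof of Theorem \ref{Main}}\label{SecPf}

\subsection{Positivity of the Gibbs operator at $b=0$}

\begin{Prop}\label{Pos}
The operator $e^{-\beta H_{\natural,\infty}(0)}$ is of trace class. Let $\rho$ be the operator on $\El$ obtained from it by tracing out the bosons. Then $\la\eta'|\rho|\eta\ra>0$ if a sequence of moves, possibly empty, leads from $\eta$ to $\eta'$. Otherwise $\la\eta'|\rho|\eta\ra=0$.
\end{Prop}

\begin{proof}
Since $T$ is bounded, we have the Dyson series
\begin{align}
e^{-\beta(D-T)}=\sum_{n=0}^\infty\int_{\Delta_n}e^{-s_nD}Te^{-s_{n-1}D}\cdots Te^{-s_0D}\,ds,\label{Dyson}
\end{align}
where $\Delta_n=\{s_0,\dots,s_n>0,\ \sum_js_j=\beta\}$ has volume $\beta^n/n!$ with respect to $ds=ds_1\cdots ds_n$. H\"older's inequality for Schatten norms \cite[Chapter 2]{SimonT} states that $\|B_n\cdots B_0\|_1\le\prod_j\|B_j\|_{r_j}$ if $r_j\ge1$ and $\sum_j1/r_j=1$. With $r_j=\beta/s_j$, it bounds the trace norm of the integrand by $\|T\|^n\,\Tr\,e^{-\beta D}<\infty$. So \eqref{Dyson} converges in trace norm, and we may take the partial trace term by term.

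By Lemmas \ref{LemEl} (i) and \ref{LemBose}, each factor $T$ performs one move, while $D$ leaves the configuration unchanged. Therefore $\la\eta'|\rho|\eta\ra$ is a sum over the sequences of moves from $\eta$ to $\eta'$. A sequence in which the hole visits $x_0,\dots,x_n$ contributes
\begin{align}
t^n\int_{\Delta_n}\Tr\,[K_n\cdots K_0]\,ds,\qquad K_0=e^{-s_0D_{x_0}},\quad K_j=e^{-s_jD_{x_j}}W_{x_{j-1}x_j}\quad(j\ge1).
\end{align}
It remains to see that each of these traces is strictly positive. This is clear for $n=0$. For $n\ge1$, recall Mehler's formula \cite{SimonF}: for $s>0$, the kernel of $e^{-s(p^2+q^2)/2}$ on $L^2(\BbbR)$ is
\[
(2\pi\sinh s)^{-1/2}\exp\bigg\{-\frac{(q^2+q'^2)\cosh s-2qq'}{2\sinh s}\bigg\}.
\]
Translations only shift the arguments of a kernel. Hence every $K_j$ has a strictly positive, square integrable kernel. The trace of a product of two or more Hilbert-Schmidt operators is the cyclic integral of their kernels, so
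\[
\Tr\,[K_n\cdots K_0]=\int K_n(q^{(0)},q^{(n)})\cdots K_0(q^{(1)},q^{(0)})\,dq^{(0)}\cdots dq^{(n)}>0.\qedhere
\]
\end{proof}

\subsection{Completion of the proof}

Put $\tau=\tanh(\beta b)\in(0,1)$. By Lemma \ref{LemEl} (ii), $e^{2\beta bS_z^{(3)}}$ acts as the identity if $z$ is the hole. At each of the $N$ occupied sites it acts as $\cosh(\beta b)(1+\tau F_z)$, where $F_z$ reverses $\eta_z$. Multiplying over $z$, we obtain
\begin{align}
\la\eta|e^{2\beta b\St}|\eta'\ra=\delta_{x(\eta),x(\eta')}\cosh^N(\beta b)\,\tau^{\mathrm{dist}(\eta,\eta')},
\end{align}
where $\mathrm{dist}(\eta,\eta')$ is the number of sites at which $\eta$ and $\eta'$ differ. Since $\St$ commutes with $H_{\natural,\infty}(0)$, it follows that
\begin{align}
Z_{\natural,\infty}(\beta;b)=\Tr_{\El}\big[e^{2\beta b\St}\rho\big]=\cosh^N(\beta b)\,Q(\tau),
\end{align}
where
\begin{align}
Q(\tau)=\sum_{\eta,\eta':\ x(\eta)=x(\eta')}\la\eta'|\rho|\eta\ra\,\tau^{\mathrm{dist}(\eta,\eta')}.
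\end{align}
The coefficients of the polynomial $Q$ do not depend on $b$. Consequently,
\begin{align}
\big\la\St\big\ra_{\natural,\infty}(\beta;b)=\frac1{2\beta}\frac{\partial}{\partial b}\log Z_{\natural,\infty}(\beta;b)
=\frac N2\,\tau+\frac{1-\tau^2}{2}\,\frac{Q'(\tau)}{Q(\tau)}.\label{Key}
\end{align}
By Proposition \ref{Pos}, $Q$ has nonnegative coefficients and $Q(0)>0$. So the last term of \eqref{Key} is nonnegative. It is strictly positive exactly when $Q$ is not constant, that is, when some sequence of moves returns the hole to its starting point and changes the configuration.

If $d\ge2$, send the hole once around a unit square. Listing the values at its four corners in cyclic order, we have the moves
\[
(0,+,-,-)\to(+,0,-,-)\to(+,-,0,-)\to(+,-,-,0)\to(0,-,-,+).
\]
The configuration has changed, which proves \eqref{MainInq}.

If $d=1$, a move preserves the left-to-right sequence of the nonzero values. The configuration is therefore restored whenever the hole returns. Thus $Q$ is constant, and equality holds. \qed

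\appendix

\section{Other graphs}\label{App}

The geometry of $\Lambda$ entered the proof twice: through the factor $(-1)^{\|x\|_1}$ in \eqref{Basis}, and in the last two paragraphs of Section \ref{SecPf}.

\begin{itemize}
\item On any finite bipartite graph, replace $(-1)^{\|x\|_1}$ by the sublattice sign. On an arbitrary finite graph with $t<0$, omit this factor. Lemma \ref{LemEl} (i) then acquires a minus sign, which cancels the sign of $t$. In both cases the proof gives $\la\St\ra_{\natural,\infty}\ge\frac N2\tanh(\beta b)$.

The inequality is strict if and only if the graph contains a cycle. Indeed, sending the hole around a cycle of length $m\ge3$ shifts the other $m-1$ values cyclically, and this changes the configuration unless they are all equal. On a forest, every closed walk reduces to the trivial walk by cancelling immediate backtracks, and a backtrack restores the configuration.

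\item For $t>0$, the inequality can fail as soon as the graph contains a triangle. This is the case for the maximum norm on $\Lambda$ when $d\ge2$. Take $\natural=\hh$ with $g_{xy}=U_{xy}=0$, and omit the factor $(-1)^{\|x\|_1}$ in \eqref{Basis}. Formula \eqref{Key} remains valid, with $Q(\tau)>0$. Now $\rho=Z_{\rm ph}\,e^{-\beta tB}$, where $Z_{\rm ph}>0$ is the partition function of the free phonons and $B$ is the adjacency matrix of the moves.

Between distinct configurations with the same hole, the entries of $B^n$ vanish for $n\le2$. Those of $B^3$ are nonnegative, and a triangle makes some of them positive. For fixed $\tau\in(0,1)$ we thus have $Q'(\tau)/Z_{\rm ph}=-c\beta^3+O(\beta^4)$ with $c>0$. Hence \eqref{MainInq} is reversed for small $\beta$ at fixed $\beta b$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AL} M. Aizenman, E. H. Lieb, Magnetic properties of some itinerant-electron systems at $T>0$. Phys. Rev. Lett. {\bf 65} (1990), 1470--1473.

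\bibitem{Ginibre} J. Ginibre, General formulation of Griffiths' inequalities. Commun. Math. Phys. {\bf 16} (1970), 310--328.

\bibitem{KM} H. Katsura, T. Miyao, Stability of Kollar--Strack--Vollhardt ferromagnetism under Holstein and quantized radiation couplings. arXiv:2611.40300.

\bibitem{MiyaoG} T. Miyao, Quantum Griffiths inequalities. J. Stat. Phys. {\bf 164} (2016), 255--303.

\bibitem{Miyao17} T. Miyao, Nagaoka's theorem in the Holstein-Hubbard model. Ann. Henri Poincar\'e {\bf 18} (2017), 2849--2871.

\bibitem{Miyao20} T. Miyao, Thermal stability of the Nagaoka-Thouless theorems. arXiv:1910.06551.

\bibitem{MiyaoSUn} T. Miyao, A finite temperature version of the Nagaoka--Thouless theorem in the $\mathrm{SU}(n)$ Hubbard model. arXiv:2112.14475.

\bibitem{Nagaoka} Y. Nagaoka, Ferromagnetism in a narrow, almost half-filled $s$ band. Phys. Rev. {\bf 147} (1966), 392--405.

\bibitem{SimonF} B. Simon, Functional Integration and Quantum Physics, 2nd ed. AMS Chelsea Publishing, 2005.

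\bibitem{SimonT} B. Simon, Trace Ideals and Their Applications, 2nd ed. American Mathematical Society, 2005.

\bibitem{Tasaki} H. Tasaki, Extension of Nagaoka's theorem on the large-$U$ Hubbard model. Phys. Rev. B {\bf 40} (1989), 9192--9193.

\bibitem{Thouless} D. J. Thouless, Exchange in solid ${}^3$He and the Heisenberg Hamiltonian. Proc. Phys. Soc. {\bf 86} (1965), 893--904.

\end{thebibliography}

\end{document}
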